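# A short self-contained proof of Hajebi's theorems on even-hole-free graphs of large treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajebi proved that an even-hole-free graph of bounded clique number and sufficiently large treewidth contains any given crystal, and contains either a given $K_4$-free chordal graph or the double cone of a given forest. His proof relies on substantial theorems from three earlier papers. We prove both results, in the same generality, from textbook facts and one parity lemma.

## 1. Introduction

A *hole* is an induced cycle of length at least four. "Contains" and "-free" refer to induced subgraphs. A *2-forest* is a $K_4$-free chordal graph, and $\mathrm{cone}(F)$ is $F$ with a universal vertex added. A *crystal* is obtained from the cones of several double stars by identifying the middle edges of the double stars.

Let $\mathcal E_t$ be the class of finite $(C_4,K_t)$-free graphs whose edges can be given integer weights so that every induced cycle, including every triangle, has odd weight. Every (even hole, $K_t$)-free graph belongs to $\mathcal E_t$: give each edge weight 1.

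By a theorem of Truemper [8, 9], such weights exist exactly when the graph contains no theta, prism or even wheel. So $\mathcal E_t$ is the class in which Hajebi works. We use Truemper's theorem only for this identification.

**Theorem 1** (Hajebi [1, Theorems 1.11 and 1.12]). *Let $t\ge1$.*

*(a) For every forest $F$ and 2-forest $H$, the $(\mathrm{cone}(\mathrm{cone}(F)),H)$-free graphs in $\mathcal E_t$ have bounded treewidth.*

*(b) For every crystal $H$, the $H$-free graphs in $\mathcal E_t$ have bounded treewidth.*

### Previous work

Sintiari and Trotignon [7] constructed (even hole, $K_4$)-free graphs of arbitrarily large treewidth. Alecu, Chudnovsky, Hajebi and Spirkl [2] proved that excluding a 2-forest $H$ bounds the treewidth in $\mathcal E_t$ when $t=4$ or when $H$ is a coned forest. Theorem 1(a) contains both results.

The only proof of Theorem 1 that I know is the one in [1]. In addition to its own arguments about "phantoms", it imports:

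1. the theorem of [3] that yields two vertices joined by many disjoint paths, which rests on the grid theorem;
2. the structural theorem of [4] on adjacencies between such paths;
3. the "contraption" theorem and two "kaleidoscope" theorems of [2];
4. the Kierstead–Penrice theorem on induced trees [10].

A later argument in [5] gives a version of item 2, but it quotes a separation theorem of Chudnovsky and Codsi [6].

### What is new

The contribution is a proof that uses none of these results. Section 3 obtains the disjoint paths directly. Section 4 proves one lemma that replaces both item 2 and the contraption theorem. Section 5 deduces the following statement, from which Section 6 derives Theorem 1 by greedy choices.

**Theorem 2.** *Let $\mathcal C\subseteq\mathcal E_t$ be a hereditary class of unbounded treewidth. There is a countably infinite graph $\Gamma$, with all its finite induced subgraphs in $\mathcal C$, in which every vertex has infinite degree and every edge lies in infinitely many triangles.*

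Theorem 2 is a limit form of Hajebi's phantoms. The supported sets of Section 5, and the plan of growing them by common neighbours, come from the kaleidoscopes of [2]. Corollary 4(c) also appears in [2]. Section 3 uses Gyárfás's path argument [11]; see [12] for a related use with brambles.

Items 1 and 2 hold in larger classes than $\mathcal E_t$, and our replacements are short because they exploit parity. We do not compute explicit treewidth bounds, and we do not settle Hajebi's conjecture that (b) holds for every 2-forest.

### Tools and conventions

We use the theorems of Ramsey and Menger, König's infinity lemma, elimination orderings of chordal graphs, and the following standard fact [13, Chapter 11].

> If $\mathrm{tw}(G)>3s$, then there is $W\subseteq V(G)$ such that, for every set $X$ of at most $s$ vertices, some component of $G-X$ contains more than half of $W$.

We identify vertex sets with the subgraphs they induce. Two disjoint sets are *complete* if all edges between them are present, and *anticomplete* if none is. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$.

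We may assume $t\ge4$. Throughout, $G\in\mathcal E_t$, and "sufficiently large" never depends on $G$. Since $G$ is $C_4$-free, the common neighbours of two nonadjacent vertices form a clique. Thus:

$$\text{two nonadjacent vertices have fewer than } t \text{ common neighbours.}\tag{1}$$

## 2. Parity

**Lemma 3.** *Let $C$ be an induced cycle and $M$ an induced tree disjoint from $C$, such that no vertex of $C$ has two neighbours in $M$. If $|N(M)\cap C|$ is even and positive, then $N(M)\cap C$ consists of two adjacent vertices.*

*Proof.* Suppose not. The $k$ vertices of $N(M)\cap C$ cut $C$ into $k$ arcs, each an induced path. Close each arc into a cycle using the path of $M$ between the neighbours of its ends. These $k$ cycles are induced and $k$ is even, so their total weight is even.

Together they use each edge of $C$ once and each edge between $C$ and $M$ twice. They use each edge of $M$ an even number of times, since their paths in $M$ form a closed walk in a tree. So $C$ has even weight, a contradiction. ∎

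A *cap* of $C$ is a vertex outside $C$ whose neighbours in $C$ are exactly two adjacent vertices.

**Corollary 4.**

*(a) If $u,v$ are nonadjacent, then $G-\{u,v\}$ has no three pairwise anticomplete connected sets that each contain a neighbour of $u$ and a neighbour of $v$.*

*(b) If two caps of an induced cycle $C$ are joined by a path whose interior is anticomplete to $C$, then they have the same neighbours in $C$.*

*(c) If two adjacent vertices outside an induced cycle $C$ both have neighbours in $C$, but have no common neighbour in $C$, then one of them is a cap of $C$.*

*Proof.* (a) Take an induced $u$–$v$ path through each set. Two have weights of the same parity, and they form a hole of even weight.

(b) Take the path $M$ induced. If the caps have no common neighbour in $C$, then $|N(M)\cap C|=4$, contrary to Lemma 3. If they have exactly one, say $z$, then $z$ has exactly four neighbours in the induced cycle $(C-z)\cup M$, again contrary to Lemma 3.

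(c) Apply Lemma 3 to the edge between the two vertices. Since $G$ is $C_4$-free, they have an odd number of neighbours in $C$ in total. So one of them has an even number, and it is a cap by Lemma 3. ∎

## 3. Large treewidth gives many disjoint paths

**Proposition 5.** *For every $k\ge2$, if $\mathrm{tw}(G)$ is sufficiently large, then some two nonadjacent vertices of $G$ are joined by $k$ internally disjoint paths.*

*Proof.* Put $c=2k^3$ and $r=(2k+1)(c+1)$. Suppose that there are no such vertices and that $\mathrm{tw}(G)>3(6kr+t)$. Take $W$ from the standard fact, and call a set *large* if it contains more than half of $W$. Any two large sets meet.

Say that $X$ *cuts off* $Y$ if every large connected set that misses $X$ also misses $Y$. Let $\rho(Y)$ be the least size of such an $X$. Then $\rho$ is monotone and subadditive, $\rho(Y)\le|Y|$, and $\rho(V(G))>6kr+t$.

By Menger's theorem, any two nonadjacent vertices are separated by a set $X$ of fewer than $k$ other vertices. One of the two, say $v$, lies in a component of $G-X$ that is not large, so $X$ cuts off $N[v]$. Hence the vertices $v$ with $\rho(N[v])>k$ form a clique.

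Delete this clique, keep the meaning of "large", and recompute $\rho$. No value increases, and we now have
$$\rho(V(G))>6kr,\qquad \rho(N[v])\le k\ \text{ for every } v.$$
It follows that, for every set $Y$,
$$\rho(N[Y])\le k\rho(Y).\tag{2}$$
Indeed, let $X$ cut off $Y$, and let $X'$ cut off $N[X]$ with $|X'|\le k|X|$. A large connected set $B$ that misses $X'$ misses $N[X]$. Then the large connected set $N[B]$ misses $X$, and hence $Y$. So $B$ misses $N[Y]$.

**Claim.** *If a connected set $J$ is anticomplete to a hole $C$, then $\rho(J)\le c$ or $\rho(C)\le c$.*

Let $D$ be the component of $G-N[C]$ containing $J$. Consider two vertices of $N(D)$ whose numbers of neighbours in $C$ have the same parity. Either they have a common neighbour in $C$, or Lemma 3, applied to an induced path joining them through $D$, shows that they have adjacent neighbours in $C$. In both cases their distance is at most three.

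Thus $N(D)$ lies in two balls of radius three. By (2), it is cut off by a set $X$ of size at most $c$. The large component of $G-X$, if there is one, misses $N(D)$, so it lies in $D$ or misses $D$. Hence $X$ cuts off $C$ or $J$. This proves the claim.

We now find $J$ and $C$ that violate the claim. Choose a longest induced path $q_1\dots q_m$ such that, with $Q=q_1\dots q_{m-1}$, the graph $G-N[Q]$ has a large component $D$ meeting $N[q_m]$. Such a path exists with $m=1$.

The graph $D-N[q_m]$ has no large component $D'$. Otherwise, since $D$ is connected, some vertex of $D\cap N(q_m)$ would have a neighbour in $D'$ and would extend the path. Every large connected set meets $D$, and therefore meets $N(D)\cup N[q_m]$. Hence
$$\rho(N(D))\ge\rho(V(G))-k\ge5kr.$$

Let $Q^*$ be the set of vertices of $Q$ with a neighbour in $N(D)$. Since $N(D)\subseteq N[Q^*]$, (2) gives $\rho(Q^*)\ge5r$. Split $Q$ into consecutive subpaths $I_1,\dots,I_5$ with $\rho(I_i\cap Q^*)\ge r$ for each $i$. To do so, choose the first four with equality and use subadditivity.

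Choose $s,s'\in N(D)$, possibly equal, with neighbours in $I_3$ and $I_5$ respectively. Let $X$ cut off $N[s]\cup N[s']$, with $|X|\le2k$. For $i\in\{1,4\}$, the graph $I_i-X$ has at most $2k+1$ components. By the choice of $r$, one of them, $J_i$, has $\rho(J_i)>c$. As $c\ge|X|$, the set $X$ does not cut off $J_i$. So $J_i$ lies in the large component of $G-X$ and is anticomplete to $\{s,s'\}$.

Extend $J_4$ along $Q$ in each direction up to the first vertex with a neighbour in $\{s,s'\}$. Join the two ends by an induced path with interior in $D\cup\{s,s'\}$. This gives a hole $C$ with
$$J_4\subseteq C\subseteq I_3\cup I_4\cup I_5\cup D\cup\{s,s'\}.$$
It is anticomplete to $J_1$, contrary to the claim. ∎

## 4. Disjoint paths from a vertex or an edge

Let $K$ be a clique of size one or two, and let $b\notin N[K]$. A *$(K,b)$-link* is an induced path in $G-K-b$ whose first vertex is its only vertex complete to $K$, and whose last vertex is adjacent to $b$. The first vertex is its *head*.

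**Lemma 6.** *For every $m$, every sufficiently large family of disjoint $(K,b)$-links includes links $P_1,\dots,P_m$ with pairwise nonadjacent heads $x_1,\dots,x_m$, such that $x_i$ has a neighbour in $P_j$ whenever $i<j$.*

*Proof.* By (1), fewer than $t$ of the links have only one vertex. Discard these and number the others. Colour each pair $i<j$ by the first of the following statements that holds:

1. $x_i$ and $x_j$ are adjacent;
2. $x_i$ has a neighbour in $P_j$;
3. $x_j$ has a neighbour in $P_i$;
4. $P_i$ and $P_j$ are anticomplete;
5. none of the above.

Ramsey's theorem gives a monochromatic family of $\max(m,t^3)$ links. Colour 1 is impossible because $G$ is $K_t$-free. Colour 4 is impossible by Corollary 4(a), applied to $b$ and a vertex of $K$. Colours 2 and 3 give the conclusion, after reversing the order if necessary.

Suppose the colour is 5, and let $G_0$ be the subgraph induced by these links. Every head has degree one in $G_0$, and every two links are joined by an edge. We will find a clique that separates two of the links. In the rest of this proof, $N(\cdot)$ and $N[\cdot]$ are taken in $G_0$.

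**Step 1.** *No induced tree in $G_0$ contains three heads.*

Otherwise the three heads are the leaves of an induced subdivided claw. Its centre is not a head, so it is nonadjacent to some $u\in K$. The three legs contradict Corollary 4(a).

**Step 2.** *Let $Q$ be an induced path in $G_0$ between two heads, and let $D$ be a component of $G_0-N[Q]$ containing a head. Then all vertices of $N(D)$ have the same neighbours in $Q$.*

Each $s\in N(D)$ has an induced path through $D$ to a head. If the first and last neighbours of $s$ on $Q$ are equal or nonadjacent, this path and the two outer parts of $Q$ form an induced tree with three heads. So $s$ has exactly two neighbours in $Q$, and they are adjacent.

Suppose $s,s'\in N(D)$ have different pairs of neighbours $p,q$ and $p',q'$, in this order along $Q$, where possibly $q=p'$. The subpath of $Q$ from $q$ to $p'$ and an induced $s$–$s'$ path with interior in $D$ form an induced cycle $Z$. The vertices $p$ and $q'$ are caps of $Z$ with different neighbours in $Z$, namely $\{q,s\}$ and $\{p',s'\}$. Each of $p,q'$ is joined to every vertex of $K$ along its outer part of $Q$, by a path whose interior is anticomplete to $Z$.

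If some vertex of $K$ has no neighbour in $Z$, joining $p$ to $q'$ through it contradicts Corollary 4(b). So every vertex of $K$ has a neighbour in $Z$. But $Z$ contains no head, so no vertex of $Z$ is complete to $K$. Hence $|K|=2$, and some $u\in K$ is a cap of $Z$ by Corollary 4(c). By Corollary 4(b), both $p$ and $q'$ have the same neighbours in $Z$ as $u$, a contradiction.

**Step 3.** *There are disjoint connected sets $T_1,T_2,T_3$ in $G_0$ and vertices $c_i\in T_i$ such that:*

- *the edges between the three sets are exactly those of a triangle $c_1c_2c_3$;*
- *$T_3$ contains a head;*
- *$T_1-c_1$ and $T_2-c_2$ are connected, and each contains at least $t$ heads.*

Let $T$ be a minimal connected induced subgraph of $G_0$ containing all heads. If $c\in T$ is not a head, then by minimality $T-c$ is disconnected and each of its components contains a head. By Step 1 there are exactly two components, so $c$ lies in exactly two blocks of $T$.

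For a block $B$ and $c\in B$, the *branch of $B$ at $c$* is the component of $T-(B-c)$ containing $c$. The branches partition $T$, each contains a head, and the only edges between them lie in $B$. An induced three-vertex path in $B$ would extend through its three branches to an induced tree with three heads. So $B$ is a clique, and $|B|<t$.

Choose a block $B$ and $c_1\in B$ so that the union $U$ of the branches at $B-c_1$ contains at least $t^2$ heads, with $U$ minimal. A head and its block are a candidate. Each branch in $U$ has fewer than $t^2$ heads, since otherwise its vertex in $B$ and the other block at that vertex would be a better choice.

Hence $U$ consists of at least two and at most $t-2$ branches. One of them, say at $c_2$, has at least $t$ heads. The branch at $c_1$ has at least $t^3-(t-2)t^2\ge t$ heads. Take a third vertex $c_3\in B$, and let $T_i$ be the branch at $c_i$. No $c_i$ is a head, as it lies in a triangle. So $T_i-c_i$ is one of the two components of $T-c_i$, which proves Step 3.

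**Step 4.** *A clique separates two links.*

Let $L_i$ be an induced path in $T_i$ from $c_i$ to a head. For $\{i,j\}=\{1,2\}$, let $D_i$ be the component of $G_0-N[L_j\cup L_3]$ containing $T_i-c_i$, and put $S_i=N(D_i)$.

Since $c_i\in S_i$, Step 2 shows that every vertex of $S_i$ has exactly the neighbours $c_j,c_3$ in $L_j\cup L_3$. In particular $S_i\subseteq N(c_3)$, so $D_1$ and $D_2$ are components of $G_0-N[L_3]$. They are distinct, because $D_1$ meets $L_1$ and $D_2$ does not.

Let $s_1\in S_1$ and $s_2\in S_2$, and let $R_i$ be an induced path from $s_i$ through $D_i$ to a head. If $s_1=s_2$, then $R_1\cup R_2\cup L_3$ is an induced tree, contrary to Step 1. Thus $S_1\cap S_2=\emptyset$, and so $S_i$ is anticomplete to $D_j$. If $s_1,s_2$ are nonadjacent, then $R_1\cup R_2\cup L_3$ is again an induced tree. Therefore $S_1$ is complete to $S_2$.

As $G$ is $C_4$-free, one of these sets, say $S_1$, is a clique, so $|S_1|<t$. Some link with head in $D_1$ misses $S_1$, and so does some link with head in $D_2$. The first lies in $D_1$ and the second misses $N[D_1]$. They are anticomplete, a contradiction. ∎

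## 5. Adding common neighbours

A set $X\subseteq V(G)$ is *$n$-supported* if there are holes $C_1,\dots,C_n$ that share a path $x\,a\,y$ and are otherwise pairwise disjoint, such that:

- $X$ is disjoint from the holes and anticomplete to $\{x,y\}$;
- at most one vertex of $X$ is adjacent to $a$;
- every vertex of $X$ has a neighbour in each path $W_j=C_j-\{x,a,y\}$.

**Lemma 7.** *For every $n$, if $\mathrm{tw}(G)$ is sufficiently large, then some one-vertex set is $n$-supported.*

*Proof.* Proposition 5 gives nonadjacent vertices $a,b$ joined by many internally disjoint paths, which we may take induced. Their interiors are $(\{a\},b)$-links. Apply Lemma 6 with $m=3n+3$.

For $j\ge4$, the path $P_j-x_j$ is anticomplete to $a$ and contains a neighbour of each of $x_1,x_2,x_3$. None of its vertices is adjacent to two of them, since that would give a $C_4$ through $a$.

Let $W_j$ be a minimal subpath containing neighbours of all three. By minimality, each end of $W_j$ is the only neighbour in $W_j$ of one of $x_1,x_2,x_3$. These two heads are distinct, and they form a hole with $a$ and $W_j$. The same two heads occur for $n$ values of $j$, and the corresponding holes support the third head. ∎

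**Lemma 8.** *For every $m$ there is $n$ with the following property. If $X$ is $n$-supported and $K\subseteq X$ is a clique of size one or two, then there is a vertex $w\notin X$, complete to $K$, such that $X\cup\{w\}$ is $m$-supported.*

*Proof.* We first note the following, for any $\ell$ and any clique $K'\subseteq X$ of size one or two.

> $(*)$ Among sufficiently many paths $W_j$ that contain a vertex complete to $K'$, we can find $W_1,\dots,W_\ell$, after renumbering, and vertices $w_j\in W_j$ complete to $K'$, such that $\{x,y,w_1,\dots,w_\ell\}$ is stable and $w_i$ has a neighbour in $W_j$ whenever $i<j$.

Indeed, let $w_j$ be the vertex of $W_j$ complete to $K'$ that is nearest to $x$ along the path. By (1), fewer than $2t$ of the $w_j$ are adjacent to $x$ or $y$; discard these. The subpaths from $w_j$ to the neighbour of $x$ in $W_j$ are disjoint $(K',x)$-links, so Lemma 6 gives $(*)$.

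If sufficiently many $W_j$ contain a vertex complete to $K$, apply $(*)$ with $K'=K$ and $\ell=m+1$. Then $C_2,\dots,C_{m+1}$ support $X\cup\{w_1\}$, as required.

Otherwise, taking $n$ large, we have $K=\{u,v\}$, and $u,v$ have no common neighbour on many of the holes $C_j$. By Corollary 4(c), one of them, say $u$, is a cap of at least half of those holes. We show that this is impossible.

Apply $(*)$ to the holes of which $u$ is a cap, with $K'=\{u\}$ and $\ell=3t+3$. By (1), there is $j\ge4$ such that no two of $w_1,w_2,w_3$ have a common neighbour in $C_j$. The vertex $u$ has two neighbours in $C_j$. One is $w_j$, which is adjacent to none of $w_1,w_2,w_3$. The other is adjacent to at most one of them. So we may assume that $u,w_1,w_2$ have pairwise disjoint neighbourhoods in $C_j$.

Let $w_i$ have $d_i\ge1$ neighbours in $C_j$. Apply Lemma 3 to the paths $uw_1$, $uw_2$ and $w_1uw_2$. It shows that
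$$2+d_1,\qquad 2+d_2,\qquad 2+d_1+d_2$$
are all odd. But their sum is even. ∎

**Proof of Theorem 2.** Fix sets $\pi_i\subseteq\{1,\dots,i-1\}$ of size one or two, for $i\ge2$, so that every set of one or two positive integers occurs infinitely often. Call a graph on $\{1,\dots,\ell\}$ *admissible* if it belongs to $\mathcal C$ and, for $2\le i\le\ell$, vertex $i$ is complete to $\pi_i$ whenever $\pi_i$ is a clique.

Admissible graphs exist for every $\ell$. In a graph of $\mathcal C$ of sufficiently large treewidth, obtain vertex 1 from Lemma 7 and apply Lemma 8 a total of $\ell-1$ times. To obtain vertex $i$, use $K=\pi_i$ if this is a clique, and $K=\{1\}$ otherwise.

Deleting the last vertex preserves admissibility. König's lemma therefore gives a graph $\Gamma$ on the positive integers whose initial segments are all admissible. It has the required properties. ∎

## 6. Proof of Theorem 1

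Suppose that one of the classes in Theorem 1 has unbounded treewidth, and take $\Gamma$ from Theorem 2. It suffices to find a forbidden graph in $\Gamma$. Note that $\Gamma$ is $(C_4,K_t)$-free, so it satisfies (1).

### Part (a)

A *$k$-tree* is built from $K_k$ by repeatedly adding a vertex whose neighbourhood is a $k$-clique. Every forest is contained in a tree, that is, a 1-tree.

Likewise, every 2-forest is contained in a 2-tree, as noted in [2]. To see this, start with an auxiliary edge, and add the vertices in an order in which the earlier neighbours of each form a clique. Attach a vertex with two earlier neighbours to those two, and a vertex with none to the auxiliary edge. For a vertex with one earlier neighbour $u$, first attach an auxiliary vertex $z$ to an edge at $u$, and then attach the vertex to $uz$.

Call a graph *rich* if it is nonempty and all its degrees are infinite.

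**Lemma 9.** *Let $k\in\{1,2\}$. Let $\Delta$ be a $(C_4,K_t)$-free graph that has a $k$-clique, and in which every $k$-clique has infinitely many common neighbours. Then either $\Delta$ contains every $k$-tree, or some $k$-clique is complete to a rich induced subgraph.*

*Proof.* Assume the second outcome fails. Call a finite set $X$ *good* if, for every $k$-clique $K\subseteq X$, the set
$$A(X,K)=\{z\notin X: N(z)\cap X=K\}$$
is infinite. A $k$-clique is good. So it suffices to show that, for every good $X$ and $k$-clique $K\subseteq X$, there is $w\in A:=A(X,K)$ such that $X'=X\cup\{w\}$ is good.

Since $A$ is not rich, we can choose $w\in A$ with finitely many neighbours in $A$. We check each $k$-clique $K'\subseteq X'$.

- If $K'=K$, then $A(X',K)=A\setminus N[w]$ is infinite.
- If $K'\subseteq X$ and $K'\ne K$, then $w$ is nonadjacent to some vertex of $K'$. By (1), $w$ has finitely many neighbours in $A(X,K')$, so $A(X',K')$ is infinite.
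- Otherwise $K'=(K\setminus\{v\})\cup\{w\}$ for some $v\in K$. As $w$ is anticomplete to $X\setminus K$, (1) shows that all but finitely many common neighbours of $K'$ lie outside $X$ and have no neighbour in $X\setminus K$. Of these, the ones adjacent to $v$ lie in the finite set $A\cap N(w)$. The rest lie in $A(X',K')$. ∎

Every rich $(C_4,K_t)$-free graph contains every tree. This follows from Lemma 9 with $k=1$ by induction on the clique number, since the rich subgraph in the second outcome has smaller clique number.

Now apply Lemma 9 to $\Gamma$ with $k=2$. In the first outcome, $\Gamma$ contains $H$. In the second, an edge is complete to a rich induced subgraph, and hence to a copy of $F$. This gives $\mathrm{cone}(\mathrm{cone}(F))$ and proves (a).

### Part (b)

The first step is an extremal version of Hajebi's induction on clique size [1, Theorem 4.2].

For an edge $e$ of $\Gamma$, let $r(e)$ be the largest $r$ such that no finite set meets all the $r$-cliques complete to $e$. Then $1\le r(e)<t$. Choose an edge $uv$ with $r=r(uv)$ minimum, and a finite set $Y$ meeting all the $(r+1)$-cliques complete to $uv$.

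For a common neighbour $w\notin Y$ of $u$ and $v$, put
$$A_u(w)=(N(u)\cap N(w))\setminus N[v],\qquad A_v(w)=(N(v)\cap N(w))\setminus N[u].$$
Both sets are infinite. Indeed, suppose $A_u(w)$ is finite. Since $r(uw)\ge r$, some $r$-clique complete to $uw$ misses $Y\cup\{v\}\cup A_u(w)$. This clique is complete to $v$. With $w$, it forms an $(r+1)$-clique that is complete to $uv$ and misses $Y$, a contradiction. The case of $A_v(w)$ is symmetric.

Given $f$ and $g$, use Ramsey's theorem to choose pairwise nonadjacent common neighbours $w_1,\dots,w_f\notin Y$ of $u$ and $v$. From each of the $2f$ sets $A_u(w_i)$, $A_v(w_i)$ in turn, choose a stable set of $g$ new vertices that is anticomplete to all previously chosen vertices other than $u,v,w_i$.

This is always possible. When we treat $A_u(w_i)$, say, each such previous vertex is nonadjacent to $u$ or to $w_i$. By (1), it has only finitely many neighbours in $A_u(w_i)$. So infinitely many candidates remain, and Ramsey's theorem gives the stable set.

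The chosen vertices, together with $u$ and $v$, induce $f$ coned double stars glued along $uv$, each with $g$ leaves on either side. For large $f$ and $g$, this graph contains the given crystal. This proves (b). ∎
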